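\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Algorithm for Fully Dynamic Fractional Matching and\\ Vertex Cover in $O(\log n)$ Worst Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of keeping a large fractional matching and a small vertex cover in an $n$-node graph whose edges are inserted and deleted over time. Bhattacharya, Henzinger and Nanongkai [SODA 2017] showed that a $(2+\epsilon)$-approximation to both can be maintained deterministically in $O(\log^3 n)$ worst case update time, using a data structure in which nodes move between six states. Bhattacharya, Henzinger, Nanongkai and Wu [SODA 2021] and Solomon, Uzrad and Zhang [FOCS 2024] reduced the time for vertex cover to $O(\log^2 n)$ and $O(\log n)$, by coordinating many rebuilds that run in the background.

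We give a short, self-contained proof of the 2017 theorem. The algorithm halves or doubles one edge-weight at a time, and it has no node states, marked edges or background computations. Its worst case update time is $O(\log n)$ for every constant $\epsilon>0$.
\end{abstract}

\section{Introduction}

A \emph{fractional matching} gives nonnegative weights to the edges of a graph so that the total weight at each node is at most one; its size is the sum of the weights. A \emph{vertex cover} is a set of nodes that meets every edge. No fractional matching is larger than any vertex cover. So if we hold one of each, with sizes within a factor $c$ of each other, then both are $c$-approximately optimal. We want to hold such a pair for a graph $G$ on $n$ nodes that starts with no edges and changes by one edge insertion or deletion at a time. The \emph{worst case update time} is the largest amount of time spent on a single change.

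The study of this problem with polylogarithmic update time began with Onak and Rubinfeld~\cite{OR}. Deterministically, the ratio $2+\epsilon$ was obtained in $O(\epsilon^{-2}\log n)$ amortised time~\cite{BHI}, and later in $O(\epsilon^{-2})$ amortised time~\cite{BK}. The first polylogarithmic worst case bound for this ratio is $O(\log^3 n)$, for constant $\epsilon$, and is due to Bhattacharya, Henzinger and Nanongkai~\cite{BHN}. Their algorithm uses two shadow-levels per edge, six node states, four repair procedures, an undo operation, and a separate matching for the lowest level. Its correctness is proved one state at a time.

Faster algorithms came from the more general problem of weighted set cover. For vertex cover they give worst case times $O(\epsilon^{-3}\log^2 n)$~\cite{BHNW} and $O(\epsilon^{-2}\log n)$~\cite{SUZ}. Both deamortise a global rebuilding scheme, and both have to reconcile logarithmically many rebuilds that are in progress at once. They may replace much of the cover in one update. Subsequent work~\cite{BCP,SU} bounds the number of changes to the cover, but loses a constant factor in the approximation ratio.

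\paragraph{Our result.}
For every $0<\epsilon\le 1$, we deterministically maintain a fractional matching and a vertex cover that are both $(2+\epsilon)$-approximate, in $O(\epsilon^{-2}\log(n/\epsilon))$ worst case update time. Both solutions are stored explicitly. The main theorem of~\cite{BHN} is phrased in terms of a structure called a \emph{nice-partition}, and we maintain this structure too, in $O(\log n)$ time. See Corollary~\ref{cor:main}. The proof does not use any result from the papers cited here.

\paragraph{Ideas taken from earlier work.}
Levels with geometrically decreasing edge-weights come from~\cite{BHI}. From~\cite{BHN}, which is the closest work, we take the plan of repairing a node by changing a single edge, giving up after a bounded number of failed attempts, and making the chain of repairs descend through the levels. Short alternating paths and round-robin scans of neighbours also appear in work on matching sparsifiers~\cite{BS,GSSU} and edge orientations~\cite{KKPS,SW,CCH}. As in~\cite{SW,CCH}, we replace each edge by parallel copies and let the load of a node act as its label. What we add is the notion of \emph{padded weight} in equation~\eqref{eq:Y}, together with the potential in Section~\ref{sec:correct}. These take the place of the states, marks and undo operation of~\cite{BHN}.

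\section{A high level overview of the algorithm}

This section is informal, and the proofs do not depend on it. An edge at level $j$ has weight $2^{-j}$, and $W_v$ is the total weight at a node $v$. We want $W_v<1$ everywhere, and we want each edge to have an endpoint with $W_v$ close to one.

\paragraph{Making repairs descend.}
Let us allow $v$ to have an edge at level $j$ only if $W_v+4\cdot 2^{-j}\le 1$, and call the smallest such $j$ the level of $v$. When a node at level $j$ loses weight, it tries to double one of its edges $(u,v)$ from level $j+1$ to level $j$. It does so only if the doubled edge is allowed at both endpoints. Hence any edge $(u,y)$ that becomes disallowed lies at a level below $j$. Such an edge is so heavy that halving it repairs $u$. Now $y$ has lost weight, but its level is smaller than $j$. The chain therefore ends after $O(\log n)$ steps.

\paragraph{Paying for failures.}
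The node $v$ inspects only $k=O(1/\epsilon)$ edges per loss, in round-robin order, and it may find none that can be doubled. If it has $q$ edges at level $j+1$, then it can lose about $(q/k)2^{-j-1}$ weight before it has inspected them all. We therefore widen the gap between the thresholds for levels $j-1$ and $j$ by this amount. Then $v$ cannot fall to level $j-1$ without having inspected every one of these edges. The extra gaps add up to at most $W_v/k$ over all the levels, so they barely affect the approximation ratio.

\paragraph{Heavy edges.}
The margin $4\cdot 2^{-j}$ is large when $j$ is small. So we split each edge into $k$ parallel copies. One of the copies has weight below $1/k$, and it is enough to cover that copy.

\section{Preliminaries}

Fix an integer $k\ge 34$, and let $H$ be the multigraph that has $k$ copies of each edge of $G$. We work on a RAM with words of $\Theta(\log(kn))$ bits. Each edge $e$ of $H$ has an integer \emph{level} $\ell(e)$ and a \emph{weight} $w(e)=2^{-\ell(e)}$. We write $W_v$ for the sum, and $h_v$ for the maximum, of the weights of the edges at a node $v$.

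\begin{definition}\label{def:guarded}
The weights are \emph{guarded} if $W_v<1$ for every node $v$, and every edge $e$ of $H$ has an endpoint $v$, called a \emph{guard} of $e$, such that
\[
h_v\le 2w(e) \qquad\text{and}\qquad (1+1/k)W_v+16\,w(e)>1 .
\]
\end{definition}

For an edge $f$ of $G$, let $x(f)$ be the total weight of its copies. Let $C=\{v: W_v\ge 1-17/k\}$.

\begin{lemma}\label{lm:approx}
If the weights are guarded, then every edge $f$ of $G$ has an endpoint $v\in C$ with $x(f)\ge kh_v/2$. Moreover, $x$ is a fractional matching, $C$ is a vertex cover, and $(1-17/k)|C|\le 2\sum_f x(f)$.
\end{lemma}

\begin{proof}
Let $e$ be a lightest copy of $f$, and let $v$ be a guard of $e$. Then $kh_v/2\le kw(e)\le x(f)\le W_v<1$. In particular $w(e)<1/k$, and so $W_v>1-W_v/k-16w(e)>1-17/k$. Thus $C$ is a vertex cover. The remaining claims hold because $x$ has total weight $W_v<1$ at each node $v$, and $\sum_v W_v=2\sum_f x(f)$.
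\end{proof}

The next definition and lemma are needed only to recover the formulation used in~\cite{BHN}. As in that paper, $\beta\ge5$ is a constant, $K=20$, and $n$ is large enough that $K\le\lceil\log_\beta n\rceil$.

\begin{definition}[\cite{BHN}]
A \emph{nice-partition} of $G$ consists of integers $\lambda(v)\in[K,\lceil\log_\beta n\rceil]$ for the nodes and weights $z(f)$ for the edges, with two properties.
\begin{enumerate}
\item If $f=(u,v)$ and $M=\max(\lambda(u),\lambda(v))$, then $\beta^{-M-1}\le z(f)\le\beta^{-M+1}$.
\item The total $z$-weight at each node $v$ is less than one, and it is at least $1-3/\beta$ if $\lambda(v)>K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:nice}
Suppose that $k=\lceil 7\beta\rceil$ and the weights are guarded. For $v\in C$, let $\lambda(v)$ be the least integer $\lambda\ge K$ with $\beta^{-\lambda}\le 2kh_v$. For $v\notin C$, let $\lambda(v)=K$. Let $z(f)=\min(x(f),\beta^{1-K})$. Then $(\lambda,z)$ is a nice-partition.
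\end{lemma}

\begin{proof}
A node $v\in C$ has $1/2\le W_v\le knh_v$, so $\lambda(v)\le\lceil\log_\beta n\rceil$. If $\lambda(v)>K$, then $v\in C$ and every edge $f$ at $v$ has $x(f)\le kh_v<\beta^{1-\lambda(v)}$, so that $z(f)=x(f)$. Since $z\le x$ and $17/k\le 3/\beta$, this gives property~2. It also gives the upper bound in property~1 when $M>K$; for $M=K$ that bound holds by the definition of $z$. Finally, the endpoint $v$ from Lemma~\ref{lm:approx} satisfies $x(f)\ge kh_v/2\ge\beta^{-\lambda(v)}/4\ge\beta^{-M-1}$, and also $\beta^{1-K}\ge\beta^{-M-1}$.
\end{proof}

\begin{theorem}\label{th:main}
Guarded weights can be maintained deterministically, in $O(k\log(kn))$ worst case time for each insertion or deletion of an edge of $H$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $0<\epsilon\le1$, a fractional matching and a vertex cover of $G$ whose sizes are within a factor $2+\epsilon$ can be maintained deterministically in $O(\epsilon^{-2}\log(n/\epsilon))$ worst case update time. For constant $\beta\ge5$, a nice-partition can be maintained deterministically in $O(\log n)$ worst case update time.
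\end{corollary}

\begin{proof}
An update to $G$ consists of $k$ updates to $H$. After each change of weight, we adjust $x$, its size and $C$ in constant time. For the first claim, apply Lemma~\ref{lm:approx} with $k=\lceil 51/\epsilon\rceil$, for which $2/(1-17/k)\le 2+\epsilon$. For the second, apply Lemma~\ref{lm:nice}, reading $\lambda(v)$ from a precomputed table indexed by the minimum level of an edge at $v$.
\end{proof}

It remains to prove Theorem~\ref{th:main}. From here on, ``edge'' means an edge of $H$.

\subsection{Padded weights.}

Let $Q_j(v)$ be the set of edges at $v$ that have level $j$. For every integer $j$, the $j$-th \emph{padded weight} of $v$ is
\begin{equation}\label{eq:Y}
Y_j(v)=W_v+4\cdot2^{-j}+\frac1k\sum_{e\ni v:\ \ell(e)>j+1}w(e).
\end{equation}
Comparing consecutive values of $j$, we get
\begin{equation}\label{eq:gap}
Y_{j-1}(v)=Y_j(v)+4\cdot 2^{-j}+\frac{|Q_{j+1}(v)|}{k}\,2^{-j-1}.
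\end{equation}
Thus $Y_j(v)$ decreases with $j$. It exceeds one for $j\le1$, and it tends to $W_v$ as $j$ grows. We will always have $W_v<1$, so we can define the \emph{level} of $v$ as
\[
\ell(v)=\min\{j: Y_j(v)\le 1\}\ \ge 2 .
\]

\begin{observation}\label{ob:contrib}
An edge $e$ at $v$ contributes $w(e)$ to $Y_j(v)$ if $\ell(e)\le j+1$, and $(1+1/k)w(e)\le 2w(e)$ otherwise. Hence its contribution grows with its weight, and is at most $2^{-j-1}$ if $\ell(e)>j$.
\end{observation}

\subsection{Clean nodes and blocked edges.}

A node $v$ is \emph{clean} if every edge at $v$ has level at least $\ell(v)$. Equivalently, $Y_i(v)\le1$ for every $i$ such that $v$ has an edge of level at most $i$. The node is \emph{almost clean} if $Y_i(v)\le 1+2^{-i-1}$ for every such $i$. By~\eqref{eq:Y}, an almost clean node has $W_v<1$.

An edge $e$ of level $j+1$ is \emph{blocked by} its endpoint $v$ if $Y_j(v)+w(e)>1$. In other words, $Y_j(v)$ would exceed one if we moved $e$ to level $j$. The edge is \emph{blocked} if at least one endpoint blocks it.

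\subsection{Data structures.}\label{sec:ds}

Each set $Q_j(v)$ is a doubly linked queue with a size counter. Whenever an edge receives a level, it joins the \emph{back} of the corresponding queue at both endpoints. A node $v$ stores $W_v$ and a doubly linked list of its nonempty queues, sorted by level. An edge stores its level and pointers to its two queues and its positions in them. A balanced search tree locates the copies of each edge of $G$. Finally, there is one global stack of nodes, which may contain repetitions and is empty between updates. Padded weights and node levels are computed when they are needed.

\section{The two subroutines}

The subroutine TRIM$(u)$ is called after $u$ gains weight, and it halves at most one edge. The subroutine REFILL$(v)$ is called after $v$ loses weight, and it doubles at most one edge. See Figures~\ref{fig:trim} and~\ref{fig:refill}.

\begin{figure}[htbp]
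\centerline{\framebox{\begin{minipage}{5.5in}
\begin{tabbing}
01. \ \= Let $(u,y)$ be an edge of minimum level at $u$, and let $i$ be its level.\\
02. \> {\sc If} $Y_i(u)>1$\\
03. \> \qquad Move this edge to level $i+1$, and push $y$ onto the stack.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:trim} TRIM$(u)$.}
\end{figure}

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.5in}
\begin{tabbing}
01. \ \= $j\leftarrow\ell(v)$. {\sc If} $Q_{j+1}(v)$ is empty, RETURN.\\
02. \> {\sc Repeat} $k$ times\\
03. \> \qquad \= Let $e=(u,v)$ be the edge at the front of $Q_{j+1}(v)$.\\
04. \> \> {\sc If} $e$ is blocked, send it to the back of $Q_{j+1}(v)$.\\
05. \> \> {\sc Else} move $e$ to level $j$, call TRIM$(u)$, and RETURN.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:refill} REFILL$(v)$. Line 04 does not touch the queues of $u$.}
\end{figure}

\section{Handling edge insertions and deletions}

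\paragraph{Inserting an edge $(u,v)$.}
Find the least $j$ with $\max(Y_j(u),Y_j(v))+2^{-j}\le1$, which exists because $W_u,W_v<1$. Add the edge at level $j$. Call TRIM$(u)$ and then TRIM$(v)$.

\paragraph{Deleting an edge $(u,v)$.}
Remove the edge, and push each of $u$ and $v$ onto the stack twice.

\medskip\noindent
In both cases we finish with the following loop: while the stack is nonempty, pop a node $y$ and call REFILL$(y)$. This completes the description of the algorithm.

\paragraph{Analysis of the algorithm.}
The loop starts with at most four entries on the stack, and each pop is followed by at most one push. So \emph{the stack never has more than four entries}. We divide the execution into \emph{steps} of four kinds:
\begin{itemize}
\item an \emph{insertion}, not including its calls to TRIM;
\item a \emph{deletion}, including its pushes;
\item a \emph{halving by $u$}, which is line 03 of TRIM$(u)$;
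\item a \emph{scan by $v$}, which pops $v$ and runs REFILL$(v)$, not including the call to TRIM.
\end{itemize}
A \emph{moment} is a point in time between steps.

\begin{lemma}\label{lm:clean}
At every moment, all nodes are almost clean. At the start of every scan and at the end of every update, all nodes are clean.
\end{lemma}

\begin{proof}
Initially all nodes are clean. Deletions and halvings do not increase any padded weight or decrease the level of any edge, so they preserve both properties.

Suppose that all nodes are clean, and then an edge $e$ receives level $j$ in an insertion or a scan. Let $u$ be either endpoint of $e$. After the step we have $Y_j(u)\le1$, by the choice of $j$ in an insertion, and because $e$ was not blocked in a scan. Hence $Y_i(u)\le 1$ for all $i\ge j$. If $i<j$ and $u$ has an edge of level at most $i$, then that edge is not $e$. So $Y_i(u)$ was at most one before the step, and it grew by at most $2^{-i-1}$ by Observation~\ref{ob:contrib}. Thus $u$ is almost clean.

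Next, TRIM$(u)$ makes an almost clean node $u$ clean. Indeed, a halving from level $i$ reduces $Y_i(u)$ by exactly $2^{-i-1}$. So the call ends with $Y_i(u)\le1$ and with no edge at $u$ below level $i$. The only endpoint for which we do not call TRIM is the node $v$ that performs a scan. This node was clean and at level $j$. After the scan its edges still have level at least $j$, and $Y_j(v)\le1$, so it is still clean.
\end{proof}

\begin{lemma}\label{lm:blocked}
An edge $e$ is blocked just after any step that sets or changes its level.
\end{lemma}

\begin{proof}
If $e$ is inserted at level $j$, then by the minimality of $j$ some endpoint $v$ had $Y_{j-1}(v)+2\cdot2^{-j}>1$, and the insertion adds $w(e)=2^{-j}$ to $Y_{j-1}(v)$. If a scan by $v$ moves $e$ to level $j=\ell(v)$, then $Y_{j-1}(v)>1$ before the scan, and hence also after it. If a halving by $u$ moves $e$ to level $i+1$, then the new value of $Y_i(u)+w(e)$ is the old value of $Y_i(u)$, which exceeds one.
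\end{proof}

Theorem~\ref{th:main} is the combination of the next two theorems, which we prove in Sections~\ref{sec:correct} and~\ref{sec:time}.

\begin{theorem}\label{th:correct}
The weights are guarded at every moment.
\end{theorem}

\begin{theorem}\label{th:time}
The algorithm spends $O(k\log(kn))$ time on each insertion or deletion in $H$.
\end{theorem}

\section{Proof of Theorem~\ref{th:correct}}\label{sec:correct}

Lemma~\ref{lm:clean} gives $W_v<1$ for every node. Fix a moment $t_1$ and an edge $e$. Let $j+1$ be its level at $t_1$, and let $\eta=2^{-j-1}$ be its weight. By Lemma~\ref{lm:blocked}, there is a last moment $t_0\le t_1$ at which $e$ is blocked, and the level of $e$ does not change between $t_0$ and $t_1$. Let $v$ be an endpoint that blocks $e$ at $t_0$. We show that $v$ is a guard of $e$ at $t_1$.

At any moment in $[t_0,t_1]$, let $b$ be the number of edges behind $e$ in $Q_{j+1}(v)$, and let $s\le4$ be the number of occurrences of $v$ on the stack. Define
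\[
\Phi=Y_j(v)+\frac{b}{k}\,\eta+s\,\eta .
\]
Since $v$ blocks $e$ at $t_0$, we have $\Phi>1-\eta$ at $t_0$. Whenever $\Phi>1-\eta$, equation~\eqref{eq:gap} gives
\[
Y_{j-1}(v)\ \ge\ Y_j(v)+8\eta+\frac bk\,\eta\ \ge\ \Phi+4\eta\ >\ 1+2^{-j}.
\]
As $v$ is almost clean, this implies:
\begin{equation}\label{eq:high}
Y_{j-1}(v)>1,\quad\text{and every edge at $v$ has level at least $j$.}
\end{equation}
Statement~\eqref{eq:high} makes $v$ a guard of $e$, because it gives $h_v\le2\eta$ and $1<Y_{j-1}(v)\le(1+1/k)W_v+16\eta$. By induction, it now suffices to prove that \emph{a step between $t_0$ and $t_1$ does not decrease $\Phi$, provided that~\eqref{eq:high} holds when the step begins.}

An edge $g$ at $v$ contributes $(1+1/k)w(g)$ to $\Phi$ if it is behind $e$ in $Q_{j+1}(v)$ or has level above $j+1$. Otherwise it contributes $w(g)$. By~\eqref{eq:high}, no edge contributes more than $2\eta$. Deletions and halvings of edges that are not at $v$ leave $\Phi$ unchanged. The other steps fall into five cases.

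\smallskip\noindent{\em Case 1: an insertion, or a scan by a node other than $v$.}
The step can only add an edge at $v$ or double one. Neither decreases $\Phi$.

\smallskip\noindent{\em Case 2: the deletion of an edge at $v$.}
A contribution of at most $2\eta$ disappears, and $s$ increases by two.

\smallskip\noindent{\em Case 3: the halving of an edge at $v$ by its other endpoint.}
The edge ends up behind $e$ or above level $j+1$, so it keeps at least half of its contribution. The loss is at most $\eta$, and $s$ increases by one.

\smallskip\noindent{\em Case 4: a halving by $v$.}
The edge has some level $i\ge j$, so $Y_j(v)\ge Y_i(v)>1$ before the step. By Observation~\ref{ob:contrib}, the step reduces $Y_j(v)$ by at most $\eta$. Then $v$ blocks $e$ after the step, contrary to the choice of $t_0$. So this case does not occur.

\smallskip\noindent{\em Case 5: a scan by $v$.}
A scan decreases no padded weight, and $e$ is not blocked after the scan. So $e$ is not blocked at its start either. In particular $Y_j(v)\le1$, which together with~\eqref{eq:high} gives $\ell(v)=j$. Thus the scan works on $Q_{j+1}(v)$. It does not reach $e$, since it would then change the level of $e$. Hence every edge it inspects is in front of $e$. Either $k$ such edges are sent behind $e$, or one of them has its weight doubled from $\eta$ to $2\eta$. Both outcomes add at least $\eta$ to $\Phi$, which makes up for the decrease of $s$ by one. \qed

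\section{Proof of Theorem~\ref{th:time}}\label{sec:time}

Let $L=\lceil\log_2(4kn+16)\rceil$. If $v$ is a guard of $e$, then $W_v\le knh_v\le 2kn\,w(e)$, and so $1<(4kn+16)w(e)$. By Theorem~\ref{th:correct}, every edge therefore has level in $[1,L]$ at every moment. In particular, all the numbers we compute are multiples of $2^{-L}/k$ that fit in $O(1)$ words.

\paragraph{The number of scans.}
Suppose that REFILL$(v)$ is called with $\ell(v)=j$ and causes a node $y$ to be pushed. Then an edge $(u,v)$ was moved to level $j<L$, and TRIM$(u)$ halved an edge $(u,y)$ of some level $i$. Just before the halving, $Y_j(u)\le1<Y_i(u)$, so $i<j$. The node $y$ was clean at that moment (see the proof of Lemma~\ref{lm:clean}), so $Y_i(y)\le 1$, and the halving preserves this inequality. Hence the next scan is performed by $y$ with $\ell(y)\le i<j$. As node levels are positive, each of the at most four initial stack entries leads to at most $L$ scans.

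\paragraph{The cost of a scan.}
A halving or doubling moves an edge to an adjacent level, which takes $O(1)$ time with the lists of Section~\ref{sec:ds}. Let $m(u)$ be the minimum level of an edge at $u$. If $j\le m(u)$, then the edges at $u$ of level at most $j+1$ lie in the first two queues of $u$. So we can compute $Y_j(u)$ in $O(1)$ time from $W_u$ and the sizes of these queues. This is all that TRIM needs. It is also all that REFILL needs, because every node is clean when a scan starts:
\begin{itemize}
\item In line 01, we return at once if $v$ has no edges. Otherwise $\ell(v)\le m(v)$. If $Y_{m(v)-2}(v)\le1$, then $Q_{\ell(v)+1}(v)$ is empty and we return. If not, then $Y_{m(v)-1}(v)$ determines $\ell(v)$.
\item In line 04, an endpoint $u$ with $m(u)<j$ does not block $e$, since $Y_j(u)+2^{-j-1}\le Y_{j-1}(u)\le1$ by~\eqref{eq:gap}. For an endpoint with $m(u)\ge j$, we compute $Y_j(u)$.
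\end{itemize}
Thus each call to REFILL takes $O(k)$ time. Finding the level of a newly inserted edge by means of~\eqref{eq:gap}, and finding its queues, takes $O(L)$ time. So does the search tree operation. The total is $O(kL)=O(k\log(kn))$. \qed

\end{document}
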